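\documentclass[a4paper,twoside,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Simple lattices in products of arbitrarily many trees]{Simple lattices in products of arbitrarily many trees,\\[1ex] towers of doubles, and non-arithmetic lattices of higher rank}
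\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent \small {\bf Abstract} --- We construct a locally finite tree $T$ such that, for every $d \geq 2$, the group $\Aut(T)^d$ contains a cocompact lattice that is a simple group. This lattice has finite covolume on $T^d$, and it is an irreducible lattice in a product of $d$ non-discrete topologically simple groups. The same method gives non-linear lattices in the product of $d$ trivalent trees that act faithfully on every factor. Thus a third tree forces neither arithmeticity nor residual finiteness.

Our lattices are increasing unions of reducible ones, linked by a doubling construction and by wreath products. They are not finitely generated, and $T$ has unbounded valency. We show that unbounded valency is unavoidable for simple groups of this kind.
\end{quotation}

\setcounter{tocdepth}{1} {\scriptsize \tableofcontents}

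\section{Introduction}

By a theorem of Margulis, irreducible lattices in semisimple groups of higher rank are arithmetic. For lattices in a product of two trees this fails completely. Wise \cite{wise} found examples that are not residually finite, and Burger and Mozes \cite{BM} found simple ones; see \cite{radu} for small examples and \cite{caprace} for a survey. Further simple lattices come from twin buildings \cite{CR} and from Davis complexes \cite{AL}. In all these constructions the ambient group has two factors.

With three or more factors the known results point towards rigidity. Caprace and Monod \cite{CM} consider a lattice, not assumed finitely generated, that projects faithfully to each of at least three CAT(0) groups. They prove that it is arithmetic if one factor is an irreducible complete Kac--Moody group of simply laced type. Radu \cite{radu} excludes a natural class of lattices with alternating local actions in the product of three $6$-regular trees. On the constructive side, Rungtanapirom, Stix and Vdovina \cite{RSV} obtain non-residually finite lattices in products of any number of trees by doubling quaternion lattices, and they raise the question of virtual simplicity in higher dimension. Their doubles contain infinite normal subgroups that act on one tree only, and so do the lattices of Caprace and Vast \cite{CV}. We know of no earlier non-arithmetic lattice in a product of three or more trees that acts faithfully on every factor, let alone a simple one.

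The two-factor method meets a basic obstacle. If $\Gamma$ is a simple lattice in a product of three trees, then the stabiliser of an edge of the third tree embeds in a profinite group. So this stabiliser is a \emph{residually finite} irreducible lattice in the product of the other two. The non-residually finite square complexes on which \cite{BM} rests are therefore of no use.

\smallskip

In this paper we construct simple lattices in products of any number of locally finite trees. A discrete group $\Gamma$ acting on a product $X$ of trees has \textbf{finite covolume on $X$} if $\sum 1/|\Gamma_x| < \infty$, the sum being over the orbits of vertices.

\begin{thmABC}[Theorem~\ref{thm:A}]
There is a locally finite tree $T$, with all valencies at least $3$, such that for every $d \geq 2$ the group $\Aut(T)^d$ contains a cocompact lattice $\Gamma$ with the following properties.
\begin{enumerate}
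\item The group $\Gamma$ is simple, and it has finite covolume on $T^d$.
\item The closures $G_1, \ldots, G_d$ of the projections of $\Gamma$ are non-discrete and topologically simple.
\item The projection of $\Gamma$ to every proper subproduct of $G_1 \times \ldots \times G_d$ is dense.
\end{enumerate}
\end{thmABC}

For regular trees we still obtain irreducible lattices that are far from arithmetic. We write $T_{p+1}$ for the regular tree of valency $p+1$.

\begin{thmABC}[Theorem~\ref{thm:B}]
Let $p$ be a prime and $d \geq 2$. The group $\Aut(T_{p+1})^d$ contains a lattice $\Gamma$ with the following properties.
\begin{enumerate}
\item The group $\Gamma$ acts faithfully on each of the $d$ trees.
\item The closures $G_i$ of its projections are non-discrete, and its projection to every proper subproduct of $G_1 \times \ldots \times G_d$ is dense.
\item Every finite-dimensional representation of $\Gamma$, over any field, is trivial. In particular $\Gamma$ has no non-trivial finite quotient.
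\end{enumerate}
\end{thmABC}

Hence the arithmeticity theorem of \cite{CM} does not extend to products of automorphism groups of regular trees, however many factors there are. Passing to an edge stabiliser, we also get irreducible lattices that are residually finite, have a dense commensurator, and are nevertheless not linear, see Corollary~\ref{cor:C}.

We stress what is not achieved. The question is usually asked for lattices that act cocompactly on a product of regular trees, and in that form it remains open. Our lattices are not finitely generated, and the groups $G_i$ are not compactly generated. In Theorem~A the tree has unbounded valency and infinitely many orbits of vertices. In Section~\S\ref{sec:bounded} we prove that bounded valency is impossible for simple groups built as ours are.

\smallskip

The construction alternates between finite and infinite groups. In Section~\S\ref{sec:frames} we study finite groups that act simply transitively on a product of $d$ sets, and we enlarge them by a wreath product that destroys their normal subgroups. In Section~\S\ref{sec:double} we attach to such a group its double, a reducible lattice in a product of $d$ trees. The key point is that a double embeds into the double of any enlargement of any of its finite quotients, and that this embedding mixes the factors. In Section~\S\ref{sec:towers} we iterate and pass to the limit, and in Section~\S\ref{sec:lattices} we make the limiting trees locally finite.

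The closest earlier construction is an example in \cite[\S2.2]{CM}. It is an infinitely generated lattice in a product of two trees, built from free products of locally finite groups, and one of its projections is discrete. Like that example, we use the lines of finite groups familiar from non-uniform tree lattices \cite{BL}. Making a simple group as a union of finite groups goes back at least to P.~Hall \cite{hall}; for topologically simple groups that are not compactly generated see Willis \cite{willis}. Our double is a fibre product of amalgamated doubles. It is not the doubling of cube complexes used in \cite{BM,RSV}.

\section{Frames and wreath extensions}
\label{sec:frames}

Throughout, $d \geq 2$ is an integer, the indices $i,j,k$ range over $\{1, \ldots, d\}$, and $[x,y] = xyx^{-1}y^{-1}$.

\subsection{Frames and their extensions}

\begin{defi}
A \textbf{frame} is a group $Q$ together with $Q$-sets $\Omega_1, \ldots, \Omega_d$ and base points $o_i \in \Omega_i$, such that $Q$ acts simply transitively on $\Omega_1 \times \ldots \times \Omega_d$. We write $Q_i$ for the stabiliser of $o_i$.
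\end{defi}

\begin{defi}
An \textbf{extension} of frames $Q \to Q'$ is an injective homomorphism together with equivariant, base point preserving injections $\Omega_i \to \Omega'_i$, all regarded as inclusions, such that for every $i$:
\begin{equation}
\label{eq:tight}
\text{each element of $Q'_i$ maps $\Omega_i$ to itself and agrees on $\Omega_i$ with an element of $Q_i$.}
\end{equation}
\end{defi}

A composite of extensions is an extension. The union of a chain of extensions is a frame, and it is an extension of each member of the chain.

\begin{ex}
\label{ex:padding}
The group $(\bZ/b\bZ)^d$ is a frame with $\Omega_i = \bZ/b\bZ$. If $Q$ is a frame and $a_1, \ldots, a_d \geq 1$, then $Q \times \prod_i \bZ/a_i\bZ$ with the sets $\Omega_i \times \bZ/a_i\bZ$ is an extension of $Q$. We call it a \textbf{padding} of $Q$.
\end{ex}

\subsection{The wreath extension}
\label{sec:wreath}
Let $Q$ be a finite frame with $|\Omega_i| \geq 3$ for all $i$, and let $m = |Q|$. We treat two cases in parallel. In the \textbf{alternating case} we assume that $m$ is even. In the \textbf{$p$-case} we assume that $m$ is a power of a prime $p$.

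Let $D_0$ be the additive group of the group ring $(\bZ/m\bZ)[Q]$, and let $D = D_0 \times \bZ/m\bZ$. The group $Q$ acts faithfully on $D$, by left multiplication on $D_0$ and trivially on $\bZ/m\bZ$. Letting $D$ act on itself by translations, we regard $D \rtimes Q$ as a subgroup of $\Sym(D)$. We set
\[
A = \begin{cases}
\Alt(D) & \text{in the alternating case,} \\
(D_0 \rtimes Q) \wr \bZ/m\bZ & \text{in the $p$-case,}
\end{cases}
\]
where the wreath product acts on $D_0 \times \bZ/m\bZ$ in the usual imprimitive way.

\begin{lem}
\label{lem:A}
We have $D \rtimes Q \subseteq A$ and $Q \subseteq [A,A]$.
\end{lem}
\begin{proof}
The group $D \rtimes Q$ is generated by permutations of $D_0 \times \bZ/m\bZ$ of the forms $\alpha \times 1$ and $1 \times \beta$. In the alternating case both factors have even size, so these permutations are even, and $A$ is perfect. In the $p$-case the first inclusion is clear. An element $q \in Q$ is the constant element $(q, \ldots, q)$ of the base group, which has the same image in the abelianisation of $A$ as $(q^m,1,\ldots,1) = 1$.
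\end{proof}

\begin{nota}
Let $H = Q^D \rtimes A$ be the permutational wreath product, with base group $Q^D$. For every $i$ it acts on $\Omega_i \times D$ by
\[
(f,a) \cdot (\omega,x) = \big(f(ax)\omega,\, ax\big).
\]
Define $\iota : Q \to H$ by $\iota(q) = (c_q,q)$, where $c_q$ is the constant function with value $q$. Constant functions commute with $A$. So $\iota$ is a homomorphism, and $\iota(q)$ normalises the translation group $D \subseteq A$, acting on it as $q$ does. We identify $Q$ with the diagonal image of $\iota$ in $H^d$, and we set
\[
Q^\flat = D^d \rtimes Q \subseteq H^d.
\]
Let the $i$-th factor of $H^d$ act on $\Omega_i \times D$. Then $Q^\flat$ acts simply transitively on $\prod_i (\Omega_i \times D)$.
\end{nota}

\begin{defi}
Fix an index $j$, and let $L$ be the stabiliser in $Q^\flat$ of $(o_j,0) \in \Omega_j \times D$:
\begin{equation}
\label{eq:L}
L = \{(x_1, \ldots, x_d)\, q \in Q^\flat \ ; \ x_j = 0, \ q \in Q_j\}.
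\end{equation}
The \textbf{wreath extension of $Q$ in direction $j$} is the group $Q' = H^d$ with the sets
\[
\Omega'_i = \Omega_i \times D \quad \text{for } i \neq j, \qquad \Omega'_j = H^d/L,
\]
and with base points $(o_i,0)$ and $L$.
\end{defi}

The set $\Omega'_j$ contains $Q^\flat/L$, which we identify with $\Omega_j \times D$. So for every $i$, including $i=j$, we have inclusions $\Omega_i = \Omega_i \times \{0\} \subseteq \Omega_i \times D \subseteq \Omega'_i$.

\begin{prop}
\label{prop:wreath}
The wreath extension $Q \to Q'$ in direction $j$ is an extension of frames. In the $p$-case $Q'$ is a $p$-group. Moreover:
\begin{enumerate}
\item Every $q \in Q \setminus \{1\}$ acts non-trivially on every $\Omega'_i$.
\item Given $q_i \in Q$ for $i \neq j$, there is $x \in Q'$ that acts on $\Omega'_i$ as $q_i$ does, for all $i \neq j$.
\item The $j$-th factor $H_j$ of $H^d$ acts trivially on $\Omega'_i$ for $i \neq j$, and no $q \in Q \setminus \{1\}$ centralises $H_j$.
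\item $Q \subseteq [Q',Q']$.
\end{enumerate}
\end{prop}
\begin{proof}
The group $Q'$ is transitive on $\Omega'_j$, and the stabiliser $L$ is simply transitive on $\prod_{i \neq j} \Omega'_i$. So $Q'$ is a frame. We check \eqref{eq:tight}. For $i \neq j$, the $i$-th component $(f,a)$ of an element of $Q'_i$ satisfies $a0 = 0$ and $f(0) \in Q_i$, and it acts on $\Omega_i \times \{0\}$ as $f(0)$. For $i = j$, the element in \eqref{eq:L} acts on $\Omega_j \times \{0\}$ as $q$.

Assertions (1) and (3) hold because $Q$ acts faithfully on $D$. For (2) take $x$ with $i$-th component $\iota(q_i)$ for $i \neq j$. For (4), note that $q \in [A,A]$ by Lemma~\ref{lem:A}, and that $c_q$ has the same image in the abelianisation of $H$ as a function with the single non-trivial value $q^{|D|}$. Since $m$ divides $|D|$, this image is trivial.
\end{proof}

\subsection{Normal subgroups in the alternating case}

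\begin{prop}
\label{prop:normalclosure}
In the alternating case the following holds.
\begin{enumerate}
\item If $x \in Q^\flat$ has non-trivial image under $Q^\flat \to Q$, then the normal closure of $x$ in $Q'$ contains $Q$.
\item The group $Q'$ acts faithfully on $\Omega'_j$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $M$ be a normal subgroup of $H$ not contained in $B = Q^D$. We claim that $M \supseteq [H,H]$. Since $A$ is simple, we have $MB = H$, so some $h \in M$ moves $0 \in D$. If $u,v \in B$ are supported at $0$, then $huh^{-1}$ commutes with $u$ and $v$, and hence $[u^{-1},v] = [[h,u],v] \in M$. By normality $M \supseteq [B,B]$. So $H/M$ is an abelian quotient of $B$, which proves the claim.

Now suppose that the $k$-th component of $x \in H^d$ does not lie in $B$. The commutators of $x$ with the factor $H_k$ generate a normal subgroup of $H_k$. It is not contained in $B$, because $A$ has trivial centre. Therefore the normal closure of $x$ contains $[H_k,H_k]$.

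(1) Every component of $x$ maps to a non-trivial element of $D \rtimes Q \subseteq A$. So the normal closure of $x$ contains $[Q',Q']$, which contains $Q$.

(2) The kernel of the action is a normal subgroup of $Q'$ contained in $Q^\flat$. A non-trivial element of $Q^\flat$ has a component outside $B$, so a non-trivial kernel would contain some $[H_k,H_k]$. This group is non-abelian, whereas $Q^\flat \cap H_k = D$ is abelian.
\end{proof}

\section{The double of a finite frame}
\label{sec:double}

\subsection{The double}
Let $Q$ be a finite frame with $|\Omega_i| \geq 3$ for all $i$. We use Bass--Serre theory as in \cite{serre}.

\begin{nota}
Let $Q^-$ and $Q^+$ be two copies of $Q$, with elements $q^-$ and $q^+$, and set
\[
\Lambda_i = Q^- \ast_{Q_i} Q^+ .
\]
For $q \in Q_i$ we write $q$ for the element $q^- = q^+$. Let $\ph_i : \Lambda_i \to Q$ be the folding map $q^\pm \mapsto q$, with kernel $N_i$. Let $S_i$ be the Bass--Serre tree of $\Lambda_i$. It has edge set $E_i = \Lambda_i/Q_i$ and a base edge $e_i$ with end points $v_i^-$ and $v_i^+$. All its vertices have valency $|\Omega_i|$. The group $N_i$ acts freely on $S_i$, and the quotient graph has two vertices and edge set $\Omega_i$. In particular, $N_i$ is a finitely generated free group. Distances between edges are measured between midpoints.
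\end{nota}

\begin{defi}
The \textbf{double} of $Q$ is the fibre product
\[
\Delta = \Delta(Q) = \{(\lambda_1, \ldots, \lambda_d) \in \Lambda_1 \times \ldots \times \Lambda_d \ ; \ \ph_1(\lambda_1) = \ldots = \ph_d(\lambda_d)\}.
\]
We write $\ph : \Delta \to Q$ for the common value of the $\ph_i$. For $\ep \in \{-,+\}^d$ and $q \in Q$ we set $q^\ep = (q^{\ep_1}, \ldots, q^{\ep_d})$. The subgroups $V_\ep = \{q^\ep \ ; \ q \in Q\} \simeq Q$ are the \textbf{vertex groups} of $\Delta$.
\end{defi}

\begin{lem}
\label{lem:double}
The group $\Delta$, with the sets $E_i$ and the base points $e_i$, is a frame. It is generated by its vertex groups. If $\ep$ and $\ep'$ differ in one entry only, then $V_\ep \cap V_{\ep'} \neq 1$.
\end{lem}
\begin{proof}
The kernel of $\ph$ is $N_1 \times \ldots \times N_d$. It acts freely on $\prod_i E_i$, and the quotient $Q$ acts simply transitively on the set $\prod_i \Omega_i$ of its orbits. So $\Delta$ is a frame.

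The subgroup generated by the $V_\ep$ maps onto $Q$ and onto every $\Lambda_i$. Taking $\ep$ and $\ep'$ that differ in the $i$-th entry only, we see that it contains the elements $q^-(q^+)^{-1}$ of $N_i$. These generate $N_i$ as a normal subgroup of $\Lambda_i$. So the subgroup contains every $N_i$ and equals $\Delta$. Finally, for such $\ep$ and $\ep'$ we have $q^\ep = q^{\ep'}$ for all $q \in Q_i$. The group $Q_i$ is non-trivial because it is transitive on $\Omega_k$ for $k \neq i$.
\end{proof}

\begin{lem}
\label{lem:conj}
Let $K$ be a subgroup of $Q_i$. Let $\lambda \in \Lambda_i$ be a product of elements $q^\pm$ such that each $q$ normalises $K$ in $Q$. Then for all $z \in K$
\[
\lambda z \lambda^{-1} = \ph_i(\lambda)\, z\, \ph_i(\lambda)^{-1} \in K.
\]
In particular, an element of $Q$ that acts trivially on $\Omega_i$ lies in $Q_i$ and acts trivially on $S_i$.
\end{lem}
\begin{proof}
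The formula holds for $\lambda = q^\pm$, by computing in $Q^\pm$, and hence for products. If $K$ is the kernel of the action on $\Omega_i$, then $K$ is therefore normal in $\Lambda_i$. Since it fixes $e_i$, it fixes every edge.
\end{proof}

\subsection{Finite quotients of the double}

\begin{defi}
Choose characteristic subgroups $N_i^\ast \subseteq N_i$ of finite index. The group and the sets
\[
Q^\ast = \Delta/(N_1^\ast \times \ldots \times N_d^\ast), \qquad \Omega_i^\ast = N_i^\ast \backslash E_i
\]
form a finite frame, which we call a \textbf{finite quotient} of $\Delta$. It has \textbf{depth $r$} if, for every $i$, no non-trivial element of $N_i^\ast$ moves $e_i$ by a distance at most $r$.
\end{defi}

Only finitely many elements of $N_i$ move $e_i$ by at most $r$, and free groups are residually $p$ for every $p$. So finite quotients of every depth exist, and if $Q$ is a $p$-group we can take $Q^\ast$ to be a $p$-group. We record three facts.
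\begin{itemize}
\item The stabiliser $Q_i^\ast$ is the image of the stabiliser $\Delta_i$ of $e_i$.
\item The edges at $v_i^\pm$ map injectively to $\Omega_i^\ast$, because $N_i^\ast$ acts freely on the vertices of $S_i$.
\item The vertex groups map injectively to $Q^\ast$.
\end{itemize}

\subsection{Embedding one double into the next}

\begin{prop}
\label{prop:embed}
Let $Q^\ast$ be a finite quotient of $\Delta = \Delta(Q)$, let $Q^\ast \to Q'$ be an extension of finite frames, and let $\psi : \Delta \to Q'$ be the composite. Then there is an extension of frames
\[
\theta = (\theta_1, \ldots, \theta_d) : \Delta \to \Delta' = \Delta(Q')
\]
with the following properties.
\begin{enumerate}
\item If $\gamma$ fixes $v_i^\pm$, then $\theta_i(\gamma) = \psi(\gamma)^\pm$. In particular $\ph' \circ \theta = \psi$, and $\theta(\gamma) = \psi(\gamma)^\ep$ for $\gamma \in V_\ep$.
\item The inclusion $E_i \subseteq E'_i$ comes from an embedding of trees $S_i \to S'_i$, and it covers the inclusion $\Omega_i^\ast \subseteq \Omega'_i$.
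\end{enumerate}
\end{prop}
\begin{proof}
The action on $S_i$ splits $\Delta$ as an amalgam $\Delta_i^- \ast_{\Delta_i} \Delta_i^+$, where $\Delta_i^\pm$ is the stabiliser of $v_i^\pm$. Since $\psi(\Delta_i) \subseteq Q'_i$, the two homomorphisms $\gamma \mapsto \psi(\gamma)^\pm$ from $\Delta_i^\pm$ to $\Lambda'_i$ agree on $\Delta_i$. They define $\theta_i : \Delta \to \Lambda'_i$. We have $\ph'_i \circ \theta_i = \psi$ for every $i$, so $\theta$ takes values in $\Delta'$. This gives (1).

The homomorphism $\theta_i$ induces an equivariant map $S_i \to S'_i$ that sends $e_i$ to $e'_i$ and covers $\Omega_i^\ast \subseteq \Omega'_i$. The edges at $v_i^\pm$ map injectively to $\Omega_i^\ast$, hence to $E'_i$. So the map of trees is locally injective, and therefore injective. As $\Delta$ acts freely on $\prod_i E_i$, also $\theta$ is injective. This gives (2).

It remains to check \eqref{eq:tight}. Let $C \subseteq Q'_i$ be the pointwise stabiliser of $\Omega_i^\ast$ in $Q'$. It is normalised by $Q^\ast$, hence by $\theta_i(\Delta)$ according to Lemma~\ref{lem:conj}. Since $C$ fixes $e'_i$, it fixes the orbit $E_i = \theta_i(\Delta)e'_i$ pointwise. An element of $\Delta'_i$ acts on $S'_i$ through its $i$-th component $x \in Q'_i$. By \eqref{eq:tight} for $Q^\ast \to Q'$ we can write $x = \psi(\gamma)c$ with $\gamma \in \Delta_i$ and $c \in C$. As $\psi(\gamma) = \theta_i(\gamma)$, the element $x$ acts on $E_i$ as $\gamma$ does.
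\end{proof}

\begin{rmk}
The map $\theta_i$ need not factor through the projection $\Delta \to \Lambda_i$. An element of $N_k$ with $k \neq i$ fixes the subtree $S_i$ pointwise, but it can move the new edges of $S'_i$. This is how a union of reducible lattices becomes irreducible.
\end{rmk}

\section{Towers of doubles}
\label{sec:towers}

\subsection{Towers and their limits}

\begin{defi}
A \textbf{tower} consists of finite frames $Q^{(n)}$ for $n \geq 1$, with $|\Omega_i^{(1)}| \geq 3$ for all $i$, together with
\begin{enumerate}
\item[(i)] a finite quotient $Q^{(n)\ast}$ of depth $n$ of the double $\Delta^{(n)} = \Delta(Q^{(n)})$, and
\item[(ii)] an extension $Q^{(n)\ast} \to Q^{(n+1)}$.
\end{enumerate}
We call $n$ a \textbf{$j$-step} if the extension in (ii) is a wreath extension in direction $j$. We require that there are infinitely many $j$-steps for every $j$. In an \textbf{alternating tower} the order of $Q^{(1)}$ is even and the wreath extensions are those of the alternating case. In a \textbf{$p$-tower} all the finite groups are $p$-groups and the wreath extensions are those of the $p$-case.
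\end{defi}

Towers of both kinds exist. We may start from $(\bZ/b\bZ)^d$, with $b=4$ or $b = p^2$, and take wreath extensions in the directions $1, \ldots, d$ cyclically. For the rest of this section we fix a tower of either kind.

\begin{nota}
Let $\psi_n : \Delta^{(n)} \to Q^{(n)\ast} \subseteq Q^{(n+1)}$ be the quotient map. Proposition~\ref{prop:embed} gives a chain of extensions $\Delta^{(1)} \subseteq \Delta^{(2)} \subseteq \ldots$, and we set
\[
\Gamma = \bigcup_n \Delta^{(n)}, \qquad S_i = \bigcup_n S_i^{(n)}, \qquad E_i = \bigcup_n E_i^{(n)}, \qquad V_\ep^\infty = \bigcup_n V_\ep^{(n)}.
\]
The \textbf{limit} $\Gamma$ is a frame for the edge sets $E_i$ of the trees $S_i$, which have infinite valency. It is an extension of every $\Delta^{(n)}$. We write $\Gamma_i$ for the stabiliser of $e_i$.
\end{nota}

\subsection{Faithfulness and strong approximation}

\begin{prop}
\label{prop:faithful}
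Let $g \in \Gamma \setminus \{1\}$. Then $\psi_n(g) \neq 1$ for all large $n$, and $g$ acts non-trivially on every $E_i$.
\end{prop}
\begin{proof}
Let $n$ be so large that $g \in \Delta^{(n)}$ and that $g$ moves each $e_i$ by at most $n$ in $S_i$. If $\psi_n(g) = 1$, then the $i$-th component of $g$ lies in $N_i^{(n)\ast}$. It is trivial because the depth is $n$, so $g = 1$, a contradiction.

Now take such an $n$ that is a $1$-step. By Proposition~\ref{prop:wreath}(1), the element $\psi_n(g)$ acts non-trivially on every $\Omega_i^{(n+1)}$. This set is a quotient of $E_i^{(n+1)}$, and $g$ acts on it as $\psi_n(g)$.
\end{proof}

\begin{prop}
\label{prop:approx}
Fix $j$, and let $\gamma_i \in \Gamma$ be given for $i \neq j$. For every large $j$-step $n$ there is $\gamma \in \Gamma$ that agrees with $\gamma_i$ on $E_i^{(n+1)}$ for all $i \neq j$.
\end{prop}
\begin{proof}
Assume that all $\gamma_i$ lie in $\Delta^{(n)}$. By Proposition~\ref{prop:wreath}(2) there is $x \in Q^{(n+1)}$ such that $z_i = x\,\psi_n(\gamma_i)^{-1}$ acts trivially on $\Omega_i^{(n+1)}$ for all $i \neq j$. By Lemma~\ref{lem:conj}, the element $z_i \in \Lambda_i^{(n+1)}$ acts trivially on $S_i^{(n+1)}$. Set
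\[
\lambda_i = z_i\,\theta_i(\gamma_i) \quad \text{for } i \neq j, \qquad \lambda_j = x^+.
\]
All $\lambda_i$ fold to $x$, so $\gamma = (\lambda_1, \ldots, \lambda_d)$ lies in $\Delta^{(n+1)}$. It has the required property.
\end{proof}

\subsection{Normal subgroups of the limit}

\begin{lem}
\label{lem:vertex}
The groups $V_\ep^\infty$ generate $\Gamma$, and each of them is perfect. In an alternating tower each of them is simple.
\end{lem}
\begin{proof}
Generation follows from Lemma~\ref{lem:double}. Identify $V_\ep^{(n+1)}$ with $Q^{(n+1)}$. By Proposition~\ref{prop:embed}(1), the inclusion of $V_\ep^{(n)}$ is then the injection $\psi_n : V_\ep^{(n)} \to Q^{(n)\ast} \subseteq Q^{(n+1)}$. Let $n$ be a $1$-step. Then $V_\ep^{(n)}$ lies in the commutator subgroup of $V_\ep^{(n+1)}$ by Proposition~\ref{prop:wreath}(4). In the alternating case it lies in the normal closure of any of its non-trivial elements, by Proposition~\ref{prop:normalclosure}(1). Since $n$ can be taken arbitrarily large, the lemma follows.
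\end{proof}

\begin{thm}
\label{thm:simple}
The limit $\Gamma$ of an alternating tower is a simple group.
\end{thm}
\begin{proof}
Let $M$ be a non-trivial normal subgroup of $\Gamma$.

We first find a non-trivial element of $M$ that fixes $e_1$. Let $g_0 \in M \setminus \{1\}$. By Proposition~\ref{prop:faithful} there is $n$ such that $g_0$ lies in $\Delta^{(n)}$ and acts non-trivially on $S_2^{(n)}$. The group $N_2^{(n)}$ is normal in $\Delta^{(n)}$ and acts cocompactly on $S_2^{(n)}$. If $g_0$ centralised it, then $g_0$ would have bounded displacement on $S_2^{(n)}$. It would then fix every end, and hence every vertex, since all valencies are at least $3$. So $M \cap N_2^{(n)}$ contains an element $g \neq 1$. This element fixes $e_1$.

Next we find a non-trivial element of $M$ in a vertex group. Choose a $1$-step $r \geq n$ such that $q = \psi_r(g) \neq 1$, and write $g = (\lambda_1, \ldots, \lambda_d)$ as an element of $\Delta^{(r+1)}$. All $\lambda_i$ fold to $q$, and $\lambda_1 = q \in Q_1^{(r+1)}$ because $g$ fixes $e_1$. By Proposition~\ref{prop:wreath}(3), the normal subgroup $H_1$ of $Q^{(r+1)}$ lies in $Q_i^{(r+1)}$ for all $i \neq 1$, and it contains an element $h$ with $[q,h] \neq 1$. Fix any $\ep$. Then
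\[
\lambda_i\, h^{\ep_i} \lambda_i^{-1} = (qhq^{-1})^{\ep_i} \qquad \text{for all } i.
\]
For $i \neq 1$ this is Lemma~\ref{lem:conj}, and for $i=1$ it is a computation in one copy of $Q^{(r+1)}$. Hence $[g,h^\ep] = [q,h]^\ep$ is a non-trivial element of $M \cap V_\ep^\infty$.

By Lemma~\ref{lem:vertex} we get $V_\ep^\infty \subseteq M$. As $\ep$ was arbitrary and these groups generate $\Gamma$, we conclude that $M = \Gamma$.
\end{proof}

We shall use a theorem of Zassenhaus, see \cite[Chapter 3]{wehrfritz}: \emph{the derived length of a solvable subgroup of $\GL_r(F)$ is bounded by a function of $r$ alone, for every field $F$.}

\begin{prop}
\label{prop:nonlinear}
Let $\Gamma$ be the limit of a $p$-tower. Then every finite-dimensional representation of $\Gamma$ over a field is trivial, and no $\Gamma_i$ has a faithful finite-dimensional representation.
\end{prop}
\begin{proof}
The image of $V_\ep^\infty$ in $\GL_r(F)$ is an increasing union of finite $p$-groups. It is solvable by the theorem of Zassenhaus and perfect by Lemma~\ref{lem:vertex}, so it is trivial. The groups $V_\ep^\infty$ generate $\Gamma$, which proves the first claim.

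Since $V_\ep^\infty$ is perfect and non-trivial, the derived lengths of the groups $Q^{(n)}$ are unbounded. Let $j \neq i$ and let $n$ be a $j$-step. Then $\Gamma_i$ contains a copy of $Q_i^{(n+1)}$, which contains $H_j$, which contains a copy of $Q^{(n)}$. So $\Gamma_i$ has finite $p$-subgroups of unbounded derived length, and it is not linear.
\end{proof}

\section{Lattices in products of locally finite trees}
\label{sec:lattices}

\subsection{Resolving the vertices of infinite valency}
Let $\Gamma$ be the limit of a tower.

\begin{lem}
\label{lem:blocks}
Fix $i$ and a sign $\pm$. Let $B^{(n)}$ be the set of edges of $S_i^{(n)}$ at $v_i^\pm$, and let $P^{(n)}$ be its setwise stabiliser in $\Gamma$. Then
\begin{enumerate}
\item $P^{(n)}$ contains $\Gamma_i$ with index $|\Omega_i^{(n)}|$,
\item $P^{(n)}$ induces on $B^{(n)}$ the permutation group that $Q^{(n)}$ induces on $\Omega_i^{(n)}$,
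\item the groups $P^{(n)}$ increase with $n$, and their union is the stabiliser of $v_i^\pm$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:tight}, an element of $\Gamma_i$ acts on $E_i^{(n)}$ like an element of $Q_i^{(n)} \subseteq \Lambda_i^{(n)}$. So it preserves $B^{(n)} \simeq \Omega_i^{(n)}$. If $\ep_i = \pm$, then $V_\ep^{(n)}$ is transitive on $B^{(n)}$. Hence $P^{(n)} = V_\ep^{(n)} \Gamma_i$ consists of all elements that map $e_i$ into $B^{(n)}$. All three claims follow.
\end{proof}

\begin{defi}
A \textbf{resolution} of $S_i$ of type $(k_r)_{r \geq 1}$ is a pair of chains of subgroups
\[
\Gamma_i = P_0^\pm \subset P_1^\pm \subset P_2^\pm \subset \ldots
\]
with finite indices $(P_r^\pm : P_{r-1}^\pm) = k_r \geq 2$, such that $\bigcup_r P_r^\pm$ is the stabiliser of $v_i^\pm$. The \textbf{resolved tree} $\tilde S_i$ has as vertices the cosets $gP_r^\pm$ with $r \geq 1$, each labelled by its sign and its \textbf{level} $r$. Its edges are of two kinds:
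\begin{enumerate}
\item[(i)] each $ge_i \in E_i$ joins $gP_1^-$ to $gP_1^+$,
\item[(ii)] each vertex $gP_r^\pm$ is joined to $gP_{r+1}^\pm$.
\end{enumerate}
\end{defi}

The edges of the second kind form a forest whose components correspond to the vertices of $S_i$, and collapsing these components gives $S_i$. So $\tilde S_i$ is a tree. A vertex of level $r$ has valency $k_r + 1$, and exactly one of its edges leads to level $r+1$. In particular, the isomorphism class of $\tilde S_i$ depends only on the sequence $(k_r)$.

The vertex $gP_r^\pm$ is determined by its label and by the finite set $gP_r^\pm e_i \subseteq E_i$, which has $k_1 \cdots k_r$ elements. So a label preserving automorphism is determined by its action on $E_i$, and convergence of such automorphisms means pointwise convergence on $E_i$.

\begin{prop}
\label{prop:lattice}
Choose a resolution of each $S_i$, and let $G_i$ be the closure of the image of $\Gamma$ in $\Aut(\tilde S_i)$.
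\begin{enumerate}
\item The group $\Gamma$ has finite covolume on $\tilde S_1 \times \ldots \times \tilde S_d$, and it is a lattice in $\prod_i \Aut(\tilde S_i)$.
\item It acts faithfully on every $\tilde S_i$, and every $G_i$ is non-discrete.
\item Its projection to every proper subproduct of $G_1 \times \ldots \times G_d$ is dense.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Since $\Gamma$ is transitive on $\prod_i E_i$, it is transitive on the vertices of the product with given signs and given levels $r_1, \ldots, r_d$. The stabiliser of such a vertex acts simply transitively on a product of $d$ finite sets, of which the $i$-th has at least $2^{r_i}$ elements. So the stabilisers are finite, $\Gamma$ is discrete, and
\[
\sum_{x} \frac{1}{|\Gamma_x|} \leq \Big(2 \sum_{r \geq 1} 2^{-r}\Big)^d = 2^d .
\]
Normalise a left Haar measure on $\prod_i \Aut(\tilde S_i)$ so that the stabiliser of a vertex $x_0$ has measure $1$. A fundamental domain for $\Gamma$ then has measure $\sum 1/|\Gamma_x|$, summed over the $\Gamma$-orbits in the orbit of $x_0$. This is finite, so $\Gamma$ is a lattice, cf.\ \cite[\S1.5]{BL}.

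(2) Faithfulness is Proposition~\ref{prop:faithful}. The group $\Gamma_i$ is infinite, since it is transitive on $E_k$ for $k \neq i$, and it fixes an edge of $\tilde S_i$. So $G_i$ is not discrete.

(3) This is Proposition~\ref{prop:approx}, because the sets $E_i^{(n)}$ exhaust $E_i$.
\end{proof}

\subsection{The closures of the projections}

\begin{prop}
\label{prop:topsimple}
For an alternating tower, every $G_i$ is topologically simple.
\end{prop}
\begin{proof}
Let $U$ be the stabiliser of $e_i$ in $G_i$. It is the closure of $\Gamma_i$, and $G_i = \Gamma U$. By \eqref{eq:tight}, the group $\Gamma_i$ induces on $E_i^{(n)}$ the same finite permutation group as $Q_i^{(n)}$. Hence so does $U$.

Let $M$ be a closed normal subgroup of $G_i$, and let $g \in M \setminus \{1\}$. Write $g = \gamma u$ with $\gamma \in \Gamma$ and $u \in U$, taking $\gamma = 1$ if $g \in U$. Let $n$ be an $i$-step so large that $\gamma \in \Delta^{(n)}$, that $g$ acts non-trivially on $E_i^{(n)}$, and that $g$ moves $e_i$ by at most $n$ in $S_i$. We apply the notation of Section~\S\ref{sec:wreath} to the frame $Q^{(n)\ast}$ and the direction $i$. Thus $Q^{(n+1)} = H^d$ and $Q_i^{(n+1)} = L$. The element $u$ acts on $E_i^{(n+1)}$ like some $\ell \in L$. So $g$ acts on $E_i^{(n+1)}$ like
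\[
\lambda = \theta_i(\gamma)\,\ell \in \Lambda_i^{(n+1)}, \qquad \text{with} \quad \ph_i(\lambda) = \psi_n(\gamma)\,\ell \in Q^\flat.
\]
Let $q$ be the image of $\ph_i(\lambda)$ under $Q^\flat \to Q^{(n)\ast}$. We claim that $q \neq 1$. By \eqref{eq:L} and Proposition~\ref{prop:embed}(2), the elements $q$ and $g$ induce the same permutation of $N_i^{(n)\ast} \backslash E_i^{(n)}$. If $q=1$, then $g$ acts on $S_i^{(n)}$ as a deck transformation, that is, as an element of $N_i^{(n)\ast}$. This element is trivial because the depth is $n$, contrary to the choice of $n$.

We now show that $M \cap U \neq 1$. The group
\[
Z = \{(x_1, \ldots, x_d) \in D^d \ ; \ x_i = 0\}
\]
is contained in $L$ and normal in $Q^\flat$. By Lemma~\ref{lem:conj}, the element $\lambda$ normalises $Z$ and acts on it as $q$ does. Since $d \geq 2$ and $q \neq 1$, there is $z \in Z$ such that $[\lambda,z]$ is a non-trivial element of $Z$. It acts non-trivially on $\Omega_i^{(n+1)}$ by Proposition~\ref{prop:normalclosure}(2). For any $\ep$, the element $[g,z^\ep] \in M$ acts on $E_i^{(n+1)}$ as $[\lambda,z]$. So it is a non-trivial element of $M \cap U$.

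We may therefore assume that $g \in U$. Then $\lambda = \ell$, and by the claim and Proposition~\ref{prop:normalclosure}(1) the normal closure of $\ell$ in $Q^{(n+1)}$ contains $Q^{(n)\ast}$. Conjugate $g$ by the elements of the vertex groups of $\Delta^{(n+1)}$. We find that, for every $x \in Q^{(n)\ast}$ and both signs, some element of $M$ acts on $E_i^{(n+1)}$ as $x^\pm$. The group $\theta_i(\Delta^{(n)})$ is generated by elements of this form. So every element of $\Delta^{(n)}$ agrees on $E_i^{(n+1)}$ with an element of $M$. Since $n$ can be taken arbitrarily large and $M$ is closed, $M$ contains $\Gamma$. Hence $M = G_i$.
\end{proof}

\subsection{Simple lattices}

\begin{thm}
\label{thm:A}
There is a locally finite tree $T$, with all valencies at least $3$, such that for every $d \geq 2$ the group $\Aut(T)^d$ contains a cocompact lattice $\Gamma$ that is simple and has finite covolume on $T^d$. The closures $G_i$ of its projections are non-discrete and topologically simple, and its projection to every proper subproduct of $G_1 \times \ldots \times G_d$ is dense.
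\end{thm}
\begin{proof}
We build alternating towers in all dimensions simultaneously, together with integers $1 = b_0, b_1, b_2, \ldots$ such that the ratios $k_r = b_r/b_{r-1}$ are integers and strictly increasing. Set $b_1 = 2$ and $b_2 = 8$. The tower of dimension $d$ starts with the frame $(\bZ/b_d\bZ)^d$.

Let $r \geq 2$. Suppose that $b_r$ has been chosen, and that each tower of dimension $d \leq r$ has been built up to a frame in which all $|\Omega_i|$ equal $b_r$. Prolong each of these towers by a $j$-step with $j \equiv r \pmod d$. Then choose a finite quotient of the next double, of the required depth. Let $b_{r+1}$ be a common multiple of $b_r$ and of the finitely many numbers $|\Omega_i^\ast|$ that occur in these quotients, so large that $k_{r+1} > k_r$. Finally prolong each tower by a padding, as in Example~\ref{ex:padding}, after which all $|\Omega_i|$ equal $b_{r+1}$. This completes the induction.

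Fix $d$, and let $\Gamma$ be the limit of the tower of dimension $d$. For every $r \geq d$ and both signs, Lemma~\ref{lem:blocks} provides a subgroup $P_r^\pm$ that contains $\Gamma_i$ with index $b_r$. The group $P_d^\pm$ acts on $P_d^\pm e_i$ as the regular cyclic group $\bZ/b_d\bZ$. For $r < d$ we let $P_r^\pm$ be the preimage of its subgroup of order $b_r$. This gives a resolution of type $(k_r)$ of every $S_i$. The resolved tree $T$ therefore depends neither on $i$ nor on $d$.

All claims except cocompactness now follow from Theorem~\ref{thm:simple} and Propositions~\ref{prop:lattice} and~\ref{prop:topsimple}. Since the $k_r$ are distinct, every automorphism of $T$ preserves levels. So it preserves the set $E_i$ of edges that join two vertices of level $1$. As $\Gamma$ is transitive on $\prod_i E_i$, the group $\Aut(T)^d$ is the product of $\Gamma$ and the compact stabiliser of $(e_1, \ldots, e_d)$.
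\end{proof}

\begin{rmk}
For the same reason, $\Gamma$ is a cocompact lattice in $G_1 \times \ldots \times G_d$. Simple groups thus occur as irreducible cocompact lattices in products of any number $d \geq 2$ of non-discrete topologically simple locally compact groups.
\end{rmk}

\subsection{Lattices in products of regular trees}

\begin{thm}
\label{thm:B}
Let $p$ be a prime and $d \geq 2$. The group $\Aut(T_{p+1})^d$ contains a lattice $\Gamma$ that acts faithfully on every factor and has no non-trivial finite-dimensional representation over any field. The closures $G_i$ of its projections are non-discrete, and its projection to every proper subproduct of $G_1 \times \ldots \times G_d$ is dense.
\end{thm}
\begin{proof}
Let $\Gamma$ be the limit of a $p$-tower. By Lemma~\ref{lem:blocks}, the group $P^{(n)}$ acts on $B^{(n)}$ through a finite $p$-group, and the kernel of this action lies in $\Gamma_i$. In a finite $p$-group every proper subgroup has index $p$ in a larger subgroup. So the chain $\Gamma_i \subset P^{(1)} \subseteq P^{(2)} \subseteq \ldots$ can be refined to a chain in which all indices equal $p$. The resolved trees are then isomorphic to $T_{p+1}$. Now apply Propositions~\ref{prop:lattice} and~\ref{prop:nonlinear}.
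\end{proof}

\begin{cor}
\label{cor:C}
Let $p$ be a prime and $d \geq 2$. There are non-discrete closed subgroups $G_i \subseteq \Aut(T_{p+1})$ and a lattice $\Lambda$ in $\Aut(T_{p+1})^d$, contained in $G_1 \times \ldots \times G_d$, with the following properties.
\begin{enumerate}
\item The group $\Lambda$ acts faithfully on every factor, and its projection to every proper subproduct of $G_1 \times \ldots \times G_d$ is dense.
\item It is residually finite, and its commensurator is dense in $G_1 \times \ldots \times G_d$.
\item It is not linear over any field.
\end{enumerate}
\end{cor}
\begin{proof}
Take $\Gamma$ as in Theorem~\ref{thm:B} with $d+1$ factors, and let $\Lambda = \Gamma_{d+1}$. This group acts simply transitively on $E_1 \times \ldots \times E_d$, so it is a lattice in $\Aut(T_{p+1})^d$ by the computation in Proposition~\ref{prop:lattice}(1). It is the preimage in $\Gamma$ of a compact open subgroup $U$ of $G_{d+1}$. Hence it embeds in the profinite group $U$, and it is commensurated by $\Gamma$. Since $\Gamma$ is dense in $G_1 \times \ldots \times G_d$, this proves (2). For $j \leq d$, the density of $\Gamma$ in $\prod_{i \neq j} G_i$ and the openness of $U$ give (1). Assertion (3) is Proposition~\ref{prop:nonlinear}.
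\end{proof}

\section{An obstruction in bounded valency}
\label{sec:bounded}

It is natural to try to combine Theorems~A and~B. We show that no union of reducible frames can do this. We use one consequence of the classification of finite simple groups: \emph{for every $c$, only finitely many finite simple groups have an order all of whose prime divisors are at most $c$.}

\begin{prop}
Let $\Gamma$ act on $d$ trees of valency at most $c$, where $c \geq 2$. Suppose that $\Gamma$ is a frame for orbits of edges $E_i = \Gamma e_i$ with $|E_i| \geq 2$. Suppose also that $\Gamma$ is an increasing union of subgroups $\Delta^{(n)}$ such that
\begin{enumerate}
\item[(i)] $\Delta^{(n)}$ is a frame for the sets $E_i^{(n)} = \Delta^{(n)} e_i$, and
\item[(ii)] the stabiliser $\Delta_i^{(n)}$ induces a finite permutation group $W_i^{(n)}$ on $E_i^{(n)}$, for every $i$.
\end{enumerate}
If $\Gamma$ contains an element of infinite order, then $\Gamma$ is not simple.
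\end{prop}
\begin{proof}
Assume that $\Gamma$ is simple. Then it acts faithfully on every $E_i$.

The finite group $W_i^{(n)}$ is a quotient of a group of automorphisms of a finite ball around $e_i$. So the primes dividing its order are at most $c$. Let $F_i^{(n)} = \bigcap_{k \neq i} \Delta_k^{(n)}$, which acts simply transitively on $E_i^{(n)}$. Let $N_i^{(n)} \subseteq F_i^{(n)}$ be the normal subgroup of $\Delta^{(n)}$ that acts trivially on $E_k^{(n)}$ for all $k \neq i$. Counting orbits on $\prod_i E_i^{(n)}$, we see that
\[
R^{(n)} = \Delta^{(n)}/\big(N_1^{(n)} \times \ldots \times N_d^{(n)}\big)
\]
has order $\prod_i (F_i^{(n)} : N_i^{(n)})$. Since $F_i^{(n)}/N_i^{(n)}$ embeds in $\prod_{k \neq i} W_k^{(n)}$, the group $R^{(n)}$ is finite and the primes dividing its order are at most $c$.

Every $g \neq 1$ has non-trivial image in $R^{(n)}$ for all large $n$. Indeed, suppose that $g = x_1 \cdots x_d$ with $x_i \in N_i^{(n)}$ for infinitely many $n$. Then $x_i$ is the unique element of $\Gamma$ that maps $e_i$ to $ge_i$ and fixes all other $e_k$, so it does not depend on $n$. It therefore acts trivially on $E_k$ for $k \neq i$. Hence all $x_i$ are trivial, and so is $g$.

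Let $s \geq 1$ be a common multiple of the exponents of the finite simple groups whose orders involve only primes at most $c$. Let $h \in \Gamma$ have infinite order. By simplicity, $h$ is a product of conjugates of $h^{\pm s}$. For large $n$ this relation holds in $R^{(n)}$, and $h \neq 1$ there. Let $M$ be the normal closure of $h$ in $R^{(n)}$, and let $M_0$ be the intersection of the maximal normal subgroups of $M$. Then $M_0$ is a proper characteristic subgroup of $M$, and it contains $h^s$. So it contains $h$, which gives the contradiction $M_0 = M$.
\end{proof}

\end{document}
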